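# The Worst Case of the Boykov–Kolmogorov Maximum Flow Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Boykov–Kolmogorov algorithm is a standard method for computing maximum flows and minimum cuts in computer vision. It finds augmenting paths with two search trees, which it repairs after each augmentation. Its known running time bounds are pseudo-polynomial, and it has been open for two decades whether it runs in polynomial time. We show that it does not. We construct sparse networks with $n$ nodes and $O(n)$-bit integer capacities on which it makes $2^{\Omega(n)}$ augmentations. This holds for every order of the adjacency lists and every rule for repairing the trees, with or without the distance heuristic of the reference implementation. We also show that the algorithm without this heuristic makes at most $2^m$ augmentations on any network with $m$ edges, even if the capacities are irrational. Its worst case is therefore $2^{\Theta(m)}$.

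## 1 Introduction

Many problems in image segmentation, stereo and surface reconstruction are solved by computing a minimum cut. The augmenting path algorithm of Boykov and Kolmogorov [1], which we call BK, was designed for these problems and remains in wide use [9, 10]. It grows one search tree from the source and another from the sink, and it augments when they meet. An augmentation may cut some nodes off from their roots. The algorithm tries to reattach these *orphans*, so that it does not have to begin its search again.

The repaired trees need not be shortest path trees, so the classical analysis of shortest augmenting paths [3, 4] does not apply. For a network with $n$ nodes, $m$ edges, integer capacities and minimum cut value $|C|$, Boykov and Kolmogorov gave a running time bound of $O(mn^2|C|)$. The best current bound is $O(mn|C|)$, due to Mikkelstrup, Dahl, Bille, Dahl and Gørtz [10]. Both results count augmentations by observing that each one adds at least one unit of flow. The lack of a polynomial bound motivated the incremental breadth-first search algorithm of Goldberg, Hed, Kaplan, Tarjan and Werneck [6]; see also [8]. To our knowledge, no superpolynomial lower bound for BK was known either.

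Our main theorem settles the question. As in [1], we assume that active nodes are scanned in first-in-first-out (FIFO) order, although we need this only until the first augmenting path is found. All other choices are arbitrary. We also allow the *shortcut heuristic* of the reference implementation, which is described in Section 2.

**Theorem 1.** *For every $K\ge 1$ there is a network with $60K+28$ nodes, $140K+50$ edges and integer capacities of $O(K)$ bits on which every FIFO run of BK, with or without the shortcut heuristic, makes at least $2^K$ augmentations.*

In particular, the factor $|C|$ in the known bounds cannot be replaced by $\mathrm{poly}(n)\cdot|C|^{o(1)}$. A better rule for reattaching orphans does not help: throughout the part of the run that we analyse, each augmentation creates one orphan, and that orphan has one possible parent.

The networks are local, as those in vision are. Every node other than the sink has degree at most six, and deleting the sink leaves a graph of constant bandwidth. They are not the usual 4- or 8-connected pixel grids, and we leave the complexity of BK on those grids open.

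Our second theorem matches the lower bound up to the constant in the exponent. It also shows that the algorithm terminates on irrational input, which the general Ford–Fulkerson method need not do [5, 12].

**Theorem 2.** *On a network with $m$ edges and real capacities, every run of BK without the shortcut heuristic makes at most $2^m$ augmentations.*

**Techniques.** In our networks the two trees always meet at the same edge, and all changes take place in the sink tree. We view this tree as a system of pointers. Flow follows the pointers, and a pointer moves when its arc is saturated.

We first write down an exponentially long schedule of pointer moves. The graph is a stack of rings, each carrying a rotating pattern of pointers. Advancing one ring by one position advances the ring below it by two. We then assign an amount of flow to each step so that every edge is alternately filled and emptied by the same amount. This amount becomes the total capacity of the edge. Finally, we add a gadget that takes BK from the zero flow to a configuration of the schedule.

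**Related work.** Doubling the work at each level of a network by sending flow back and forth through the level below is an idea of Zadeh [11], who used it for minimum cost flows. There the costs select the paths, whereas here the search trees must do so. Dean, Goemans and Immorlica [2] proved finite termination on real capacities for augmenting paths found by depth-first search. Theorem 2 is an analogue for two trees that are kept between augmentations. The algorithms of [6, 7] also reuse search trees, but they maintain distance labels and run in polynomial time. Our lower bound does not apply to them.

**Roadmap.** Section 2 defines the algorithm. Section 3 describes the rings and the schedule, and states their properties. Section 4 builds the network and proves both theorems. The properties of the schedule are verified in Appendices A to D.

## 2 Preliminaries

**Networks.** A network is a simple graph with a source $s$ and a sink $t$. Each edge $uv$ gives two arcs $(u,v)$ and $(v,u)$, each with its own non-negative capacity. The *residual capacity* of an arc is initially its capacity. Pushing $\Delta$ units along $(u,v)$ subtracts $\Delta$ from its residual capacity and adds $\Delta$ to that of $(v,u)$. An arc is *saturated* if its residual capacity is zero.

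**The algorithm.** BK maintains disjoint trees $S$ and $T$, rooted at $s$ and $t$. The arcs of $S$ lead from parent to child, the arcs of $T$ lead from child to parent, and all tree arcs are unsaturated. Nodes in neither tree are *free*, and some tree nodes are *active*. Initially $S=\{s\}$, $T=\{t\}$, and both terminals are active. The following three stages are repeated. We describe them for $T$; the rules for $S$ are the same with all arcs reversed.

- *Growth.* Choose an active node $u$ and scan the unsaturated arcs $(v,u)$. If $v$ is free, it becomes an active child of $u$. If $v$ is in the other tree, the arc is a *bridge*, and the stage ends with $u$ still active. If the scan finds no bridge, $u$ ceases to be active and another active node is chosen. If none remains, the algorithm stops.
- *Augmentation.* The bridge and the two tree paths form a path from $s$ to $t$. Push as much flow as possible along it. Each node whose tree arc is saturated loses its parent and becomes an *orphan*.
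- *Adoption.* Process orphans until none remains. A *valid parent* of an orphan $v$ is a node $w$ such that $(v,w)$ is unsaturated and the chain of parents from $w$ reaches $t$. If $v$ has a valid parent, it takes one. Otherwise $v$ becomes free and inactive, its children become orphans, and every $w\in T$ with $(v,w)$ unsaturated becomes active.

A descendant of an orphan is never a valid parent for it. A run is a *FIFO run* if its first growth stage scans nodes in the order in which they became active.

**The shortcut heuristic.** The reference implementation stores an estimate of the depth of each node [1, 10]. It uses the estimates to choose among valid parents, which the description above already permits. It also uses them during growth: if the scan of $u$ finds a node $v$ of the same tree with a larger estimate, then $v$ may be made a child of $u$. We call this the *shortcut heuristic*. We use only two facts about it. It never creates a cycle, and the estimates are the true depths until some node changes its parent.

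## 3 Overview

Fix $K\ge1$. This section defines a graph and a schedule of pointer moves on it. Capacities are introduced in Section 4.

### 3.1 The rings

There are rings numbered $0,\dots,K$, with ring $K$ on top, and a root node $o$. Ring $k$ has ten nodes $p^k_i$, where $i$ is read modulo $10$. If $k\ge1$, it also has twenty nodes $q^k_j$, where $j$ is read modulo $20$. We omit the superscript when it is $k$. For $k\geq 1$ the ring is the cycle whose order from left to right is
$$\dots,\ p_{i-1},\ q_{2i+1},\ q_{2i},\ p_i,\ q_{2i+3},\ q_{2i+2},\ p_{i+1},\ \dots$$
The pair $q_{2i+1},q_{2i}$ is *block $i$*. Ring $0$ has no blocks, so there $p_{i-1}$ is the left neighbour of $p_i$. The number of ring nodes is $N=30K+10$.

For $k<K$, an edge called a *spoke* joins $q^{k+1}_j$ to $p^k_j$, for every $j$. Thus each $q$-node has one spoke, and each $p$-node below the top ring has two.

Every ring node has a pointer. We say that a node is L or R if it points to its left or right neighbour. A $q$-node is D if it points down its spoke. For an integer $i$, we say that $p^k_i$ is U if it points up to $q^{k+1}_i$, so the integer $i$ specifies which of the two spokes is used. In the top ring, U means that the node points to $o$.

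For an integer $c$, a ring is in *position $c$* if its pointers are as follows. An entry for a block applies to both of its nodes.

| $i$ | $c-6$ | $c-5$ | $c-4$ | $c-3$ | $c-2$ | $c-1$ | $c$ | $c+1$ | $c+2$ | $c+3$ |
|---|---|---|---|---|---|---|---|---|---|---|
| block $i$ | R | R | R | L | L | L | D | R | R | R |
| $p_i$ | U | U | U | U | L | L | R | R | R | R |

### 3.2 The schedule

The recursive procedure $\mathrm{Call}(k,c)$ moves ring $k$ from position $c$ to position $c+1$. It is a sequence of *steps*. Each step has a positive *weight*, which will be the amount of flow pushed, and ends with a *switch* of one pointer. The *exit* is the node at which this flow will leave ring $k$ upwards.

| Step | Exit | Weight | Switch |
|---|---|---|---|
| 1 | $p_{c-6}$ | $a_k$ | $q^{k+1}_{c-6}$ from L to R |
| 2 | $p_{c-6}$ | $1+\pi_k(c)$ | $p_{c-6}$ from U to R |
| 3 | $p_{c-5}$ | $2-\pi_k(c)$ | $q_{2c+2}$ from R to D |
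| 4 | $p_{c-4}$ | $1$ | $q_{2c+3}$ from R to D |
| 5 | $p_{c-4}$ | $1$ | $p_c$ from R to L |
| $\mathrm{Call}(k-1,2c)$ | | | |
| $\mathrm{Call}(k-1,2c+1)$ | | | |
| 6 | $p_{c-3}$ | $b_k$ | $p_{c-2}$ from L to U |
| 7 | $p_{c-2}$ | $1$ | $q^{k+1}_c$ from D to L |

Here $\pi_k(c)=c\bmod 2\in\{0,1\}$ for $k<K$, and $\pi_K(c)=0$. The positive integers $a_k$ and $b_k$ are chosen in Lemma 5. There are two boundary cases.

- If $k=0$, steps 4 and 5 and the recursive calls are omitted, and step 3 switches $p_c$ from R to L.
- If $k=K$, steps 1 and 7 make no switch.

Steps 4 and 5 are called *probes* of ring $k-1$, because their flow visits that ring without changing it.

The *schedule* is the doubly infinite sequence of steps obtained by concatenating $\mathrm{Call}(K,c)$ for $c\in\mathbb Z$. At the start of $\mathrm{Call}(K,c)$, each ring $k$ is in position $2^{K-k}c$. The *route* of a step within $\mathrm{Call}(K,c)$ is the walk that starts at $p^K_c$ and follows the pointers, before the switch of that step is made. Appendix A proves the next lemma.

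**Lemma 3.** *Each call $\mathrm{Call}(K,c)$ leaves the rings in the positions required by the next one. Every route is a simple path ending at $o$. A node that is switched in a step lies on the route of that step.*

### 3.3 Stints

A *stint* of an arc $(v,w)$ is a maximal interval of steps during which $v$ points to $w$. Its *volume* is the total weight of those of its steps whose routes use $(v,w)$.

By Lemma 3, the last step of a stint uses the arc. So does the first. Indeed, the last step of $\mathrm{Call}(K,c)$ makes no switch, so the routes just before and just after any switch start at the same node. They therefore agree up to the switched node.

The following lemmas are proved in Appendices B and C. The first will leave each orphan with a single valid parent. The second will allow one capacity to serve for all the stints of an edge.

**Lemma 4.**

1. *On every ring edge and every spoke, the stints of the two arcs are disjoint and alternate.*
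2. *Suppose that a step switches $v$ from $u$ to $w$, where $v$ is not a $p$-node of ring $K$. Let $x$ be the predecessor of $v$ on the route. If $v$ has a neighbour $y\notin\{u,w,x\}$, then the most recent stint on the edge $vy$ was a stint of $(v,y)$, and it has ended.*

**Lemma 5.** *The positive integers $a_k,b_k$ can be chosen so that, on every ring edge and every spoke $e$, all stints in both directions have the same volume $\mathrm{vol}(e)$. All volumes, and the total weight of every call, are then $2^{O(K)}$.*

## 4 The proof

We choose $a_k$ and $b_k$ as in Lemma 5. In this section all weights and volumes are multiplied by $N$, so every step has weight at least $N$.

### 4.1 Every switch is forced

We associate residual capacities $\rho_\tau$ with each step $\tau$. Let $e$ be a ring edge or a spoke. Consider the last stint on $e$ that starts no later than $\tau$, and let $(v,w)$ be its arc. Let $f$ be the total weight of the steps of this stint that precede $\tau$ and use $(v,w)$. We set
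$$\rho_\tau(v,w)=\mathrm{vol}(e)-f,\qquad \rho_\tau(w,v)=f .$$
Arcs into $o$ are treated as having unlimited capacity. Every pointer arc has positive residual capacity, because the last step of its stint uses it.

**Lemma 6.** *Suppose that step $\tau$ switches $v$ from $u$ to $w$, where $v$ is not a $p$-node of ring $K$. Pushing the weight of $\tau$ along its route is feasible, turns $\rho_\tau$ into $\rho_{\tau+1}$, and saturates $(v,u)$ but no other arc of the route. Afterwards, $w$ is the only node such that $(v,w)$ is unsaturated and the pointers lead from $w$ to $o$ without visiting $v$.*

*Proof.* Within a stint, $\rho_\tau$ changes exactly as a residual capacity does. When the stint ends, its arc has residual capacity $0$ and the reverse arc has residual capacity $\mathrm{vol}(e)$. By Lemmas 4 and 5, these are the values with which the next stint on $e$ begins. Hence the push gives $\rho_{\tau+1}$. The stint of $(v,u)$ ends with $\tau$. Every other arc of the route is used again in its current stint, so it stays unsaturated.

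The next route passes through $v$ and $w$ and is a simple path to $o$. Thus $w$ has both required properties. The predecessor of $v$ on the route points to $v$, and $(v,u)$ is saturated. Any other arc leaving $v$ is saturated by part 2 of Lemma 4. ∎

### 4.2 The network

We will make BK execute $\mathrm{Call}(K-1,0)$, which is the first recursive call of $\mathrm{Call}(K,0)$. Let $\tau_0$ be its first step. Write $\rho=\rho_{\tau_0}$, and let $\sigma(v)$ be the node to which $v$ points at step $\tau_0$. We need an order in which these pointers can be installed without giving the algorithm a choice. It is constructed in Appendix D.

**Lemma 7.** *The ring nodes can be numbered $v_1,\dots,v_N$, with $v_1$ in ring $K$ and $v_N=p^K_0$, so that the following hold, where $v_0=o$.*

1. *For every $i\geq 1$, we have $\sigma(v_i)=v_j$ for some $j<i$.*
2. *If $v_iv_j$ is a ring edge or a spoke, $\rho(v_i,v_j)>0$ and $v_j\ne\sigma(v_i)$, then $j>i$.*
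3. *Consecutive ring nodes in the numbering lie in the same ring or in adjacent rings.*

For a ring node $v$, let $h(v)$ be the number of indices $i\in\{0,\dots,N-1\}$ such that the $\sigma$-path from $v_i$ to $o$ contains $v$. Then $h(v)\le N$ and $h(v_N)=0$. Let $M$ be $2N+1$ plus the total weight of $\mathrm{Call}(K-1,0)$.

The network $G_K$ has nodes $v_0,\dots,v_N$, $g_0,\dots,g_N$, $s_1,\dots,s_4$, $s$ and $t$. Its edges are listed below. Reverse arcs that are not mentioned have capacity zero.

- Both arcs of every ring edge and spoke have the capacities given by $\rho$, with one adjustment. For each ring node $v$ with $\sigma(v)\ne o$, we add $h(v)$ to the capacity of $(v,\sigma(v))$ and subtract it from that of $(\sigma(v),v)$.
- The three nodes with $\sigma(v)=o$, namely $p^K_{-5}$, $p^K_{-4}$ and $p^K_{-3}$, have arcs of capacity $M$ to $o$.
- The arcs of the paths $s,s_1,s_2,s_3,s_4,v_N$ and $v_0,g_0,t$ have capacity $M$.
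- For $1\le i\le N$, the arc $(v_i,g_i)$ has capacity $2i$, the arc $(g_i,t)$ has capacity $1$, and the arc $(g_i,v_{i-1})$ has capacity $M$.

The adjusted capacities are non-negative. The step before $\tau_0$ switches $v_N$, so every other pointer began its stint before $\tau_0$. The first step of a stint uses its arc, and hence $\rho(\sigma(v),v)\ge N\ge h(v)$ for $v\neq v_N$.

There are $2N+8=60K+28$ nodes. There are $N$ ring edges, $20K$ spokes and $3N+10$ other edges, which makes $140K+50$ in total. By Lemma 5, all capacities are integers of $O(K)$ bits.

Every node except $t$ has degree at most six. To bound the bandwidth of $G_K-t$, group $v_i$ and $g_i$ by the ring containing $v_i$, and put $v_0$, $g_0$, $s$ and $s_1,\dots,s_4$ with ring $K$. Each group has at most $67$ nodes. By Lemma 7, every edge of $G_K-t$ joins equal or consecutive groups.

### 4.3 Starting the schedule

**Lemma 8.** *In every FIFO run on $G_K$, with or without the shortcut heuristic, the first growth stage ends as follows. The tree $S$ is the path $s,s_1,s_2,s_3$. In $T$, each $g_i$ has parent $t$, each $v_i$ has parent $g_i$, and $s_4$ has parent $v_N$. Only $s_3$ and $s_4$ are active.*

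*Proof.* Scanning the terminals attaches $s_1$ and all the $g_i$. The only unsaturated arc into $g_i$ comes from $v_i$, so scanning the nodes of depth one attaches $s_2$ and all the $v_i$. By the FIFO order, this is complete before any node of depth two is scanned. Scanning the nodes of depth two attaches $s_3$ and $s_4$. None of these scans finds a bridge or a deeper node that is already in the same tree, so the heuristic does nothing. The next scan is of $s_3$ or $s_4$, and it finds the bridge $(s_3,s_4)$. ∎

As long as no node becomes free and the flow value is below $M$, the only active nodes are $s_3$ and $s_4$. Scanning either one finds the same bridge. Its only other neighbour is its parent, so the heuristic again does nothing. Consequently, *every augmenting path runs from $s$ to $v_N$ and then follows the parents to $t$, and only orphans change their parents.* Both conditions hold throughout the rest of the argument.

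**Lemma 9.** *After $2N$ augmentations and their adoption stages, the flow value is $2N$ and the ring edges and spokes have residual capacities $\rho$. For $1\le i\le N$, the node $v_i$ has parent $\sigma(v_i)$, the node $g_i$ has parent $v_{i-1}$, and the arc $(v_i,g_i)$ is saturated.*

*Proof.* The first $N$ augmentations correspond to $i=N,N-1,\dots,1$. By induction, the path for $i$ ends with
$$v_N,\ g_N,\ v_{N-1},\ g_{N-1},\ \dots,\ v_i,\ g_i,\ t .$$
One unit is pushed, and only $(g_i,t)$ is saturated. The orphan $g_i$ has unsaturated arcs to its child $v_i$ and to $v_{i-1}$. The latter is attached to $t$ through $g_{i-1}$, so it is the unique valid parent. After these $N$ augmentations, $(v_j,g_j)$ has carried $j$ units, for every $j\ge1$.

The next $N$ augmentations correspond to $i=1,\dots,N$. Suppose that $v_j$ has parent $\sigma(v_j)$ for $1\le j<i$, and parent $g_j$ for $j\ge i$. The path runs through $v_N,g_N,\dots,v_i,g_i,v_{i-1}$, follows $\sigma$ to $o$, and ends with $g_0,t$. For $j\ge i$, the arc $(v_j,g_j)$ has residual capacity $j-i+1$. An arc $(v,\sigma(v))$ lies on exactly $h(v)$ of these $N$ paths, and its capacity exceeds $h(v)$. So one unit is pushed, and only $(v_i,g_i)$ is saturated.

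By part 1 of Lemma 7, $\sigma(v_i)$ is a valid parent of the orphan $v_i$. Every other ring arc or spoke arc leaving $v_i$ has residual capacity at most its value under $\rho$. If it is unsaturated, then by part 2 it leads to some $v_j$ with $j>i$, which is a descendant of $v_i$. The remaining neighbour of $v_i$ is $g_{i+1}$, or $s_4$ if $i=N$, and this is a child. Hence $v_i$ takes the parent $\sigma(v_i)$.

At the end, each arc $(v,\sigma(v))$ has carried $h(v)$ units, which cancels the adjustment to the capacities. ∎

### 4.4 BK takes exponential time

*Proof of Theorem 1.* By Lemma 9, BK reaches a state in which the parents of the ring nodes, and the residual capacities of the ring edges and spokes, are those of step $\tau_0$. We show by induction that it then makes one augmentation for each step of $\mathrm{Call}(K-1,0)$.

Let $\tau$ be such a step, and let it switch $v_i$. The route of $\tau$ starts at $p^K_0=v_N$, and $v_i$ is not a $p$-node of ring $K$. The augmenting path consists of this route and arcs of capacity $M$. No arc of capacity $M$ is saturated, by the choice of $M$. By Lemma 6, the algorithm pushes the weight of $\tau$, and $v_i$ is the only orphan.

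The arc $(v_i,g_i)$ is saturated, and $g_{i+1}$ is a child of $v_i$. So Lemma 6 also shows that the only valid parent of $v_i$ is the node prescribed by the schedule. After adoption, the parents and residual capacities are those of step $\tau+1$.

A call at level $0$ has five steps. A call at level $k\ge1$ has seven steps of its own and two recursive calls. Hence a call at level $k$ has $12\cdot2^k-7$ steps, and BK makes at least $12\cdot 2^{K-1}-7\ge2^K$ augmentations. ∎

### 4.5 BK makes at most $2^m$ augmentations

*Proof of Theorem 2.* Let $J$ be a finite non-empty interval of consecutive augmentations. Call a node *stable* in $J$ if it has the same tree path to the same terminal at the start of every augmentation in $J$. Call an edge

- *fixed* if it joins a stable node to its parent,
- *unused* if it lies on no augmenting path of $J$, and
- *open* if it is neither fixed nor unused.

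An edge that is fixed or unused in $J$ remains so in every subinterval. No augmentation in $J$ except possibly the last saturates the tree arc of a fixed edge, because that arc is a tree arc at the next augmentation.

We prove by induction on $\mu$ that $|J|\le2^\mu$ if at most $\mu$ edges are open in $J$. Let $P$ be the first augmenting path of $J$. Its bridge is open, so $\mu\ge1$ and the case $\mu=0$ is vacuous.

Let $(u,v)$ be the first arc of $P$ whose edge is open. Then $u$ is a stable node of $S$. An augmenting path can enter a node of $S$ only from its parent, and $v$ is not the parent of $u$. So no path in $J$ uses $(v,u)$. Once $(u,v)$ is saturated, the edge $uv$ is therefore unused for the rest of $J$.

Suppose that $(u,v)$ is an arc of $S$. Let $J_1$ be the initial part of $J$ ending with the first augmentation that saturates $(u,v)$, or all of $J$ if there is none. Before the last augmentation of $J_1$, no arc on the tree path from $s$ to $v$ is saturated. Hence no node on that path becomes an orphan, and the growth stage does not change their parents. Thus $uv$ is fixed in $J_1$ and unused in $J\setminus J_1$. By induction, $|J|\le2\cdot2^{\mu-1}$.

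The case in which the last open edge of $P$ belongs to $T$ is symmetric. In the remaining case, the bridge is the only open edge of $P$. If $|J|\ge2$, then the first augmentation must saturate the bridge, which is unused afterwards. Hence $|J|\le1+2^{\mu-1}\le2^\mu$.

Every finite interval of the run therefore has at most $2^m$ augmentations, and so does the whole run. ∎

## References

1. Y. Boykov and V. Kolmogorov. An experimental comparison of min-cut/max-flow algorithms for energy minimization in vision. *IEEE Transactions on Pattern Analysis and Machine Intelligence* 26(9), 2004.
2. B. C. Dean, M. X. Goemans and N. Immorlica. Finite termination of "augmenting path" algorithms in the presence of irrational problem data. *Proc. ESA*, LNCS 4168, 2006.
3. E. A. Dinic. Algorithm for solution of a problem of maximum flow in a network with power estimation. *Soviet Mathematics Doklady* 11, 1970.
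4. J. Edmonds and R. M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. *Journal of the ACM* 19(2), 1972.
5. L. R. Ford and D. R. Fulkerson. *Flows in Networks*. Princeton University Press, 1962.
6. A. V. Goldberg, S. Hed, H. Kaplan, R. E. Tarjan and R. F. Werneck. Maximum flows by incremental breadth-first search. *Proc. ESA*, 2011.
7. A. V. Goldberg, S. Hed, H. Kaplan, P. Kohli, R. E. Tarjan and R. F. Werneck. Faster and more dynamic maximum flow by incremental breadth-first search. *Proc. ESA*, 2015.
8. A. V. Goldberg and R. E. Tarjan. Efficient maximum flow algorithms. *Communications of the ACM* 57(8), 2014.
9. P. M. Jensen, N. Jeppesen, A. B. Dahl and V. A. Dahl. Review of serial and parallel min-cut/max-flow algorithms for computer vision. arXiv:2202.00418, 2022.
10. C. M. Mikkelstrup, A. B. Dahl, P. Bille, V. A. Dahl and I. L. Gørtz. Fast and compact graph cuts for the Boykov-Kolmogorov algorithm. arXiv:2605.13402, 2026.
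11. N. Zadeh. A bad network problem for the simplex method and other minimum cost flow algorithms. *Mathematical Programming* 5, 1973.
12. U. Zwick. The smallest networks on which the Ford-Fulkerson maximum flow procedure may fail to terminate. *Theoretical Computer Science* 148, 1995.

## A Proof of Lemma 3

Suppose that $\mathrm{Call}(k,c)$ begins with ring $k-d$ in position $2^dc$, for $0\le d\le k$. We prove the following by induction on $k$. The statements cover the steps of the recursive calls as well.

- (a) In every step, the pointers lead from $p^k_c$, within rings $0,\dots,k$, to an exit $p^k_j$ that is U and has $c-6\le j\le c-2$. For the numbered steps, the exit is as listed in Section 3.2.
- (b) A node of rings $0,\dots,k$ that is switched lies on this walk, and it has the stated old pointer.
- (c) At the end, ring $k-d$ is in position $2^d(c+1)$, for $0\le d\le k$.

A walk that follows pointers and reaches $o$ cannot repeat a node, so the case $k=K$ gives the lemma.

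**Steps 1 to 3.** In steps 1 and 2 the walk goes right from $p_c$ to $p_{c+4}=p_{c-6}$, which is U. Step 2 switches this node to R, so in step 3 the walk continues to $p_{c+5}=p_{c-5}$, which is U. This walk contains $p_c$ and, if $k\geq 1$, the node $q_{2c+2}$.

**Steps 4 and 5.** Ring $k-1$ is in position $2c$. In step 4 the walk begins
$$p_c,\ q_{2c+3},\ q_{2c+2},\ p^{k-1}_{2c+2},$$
and in step 5 it begins
$$p_c,\ q_{2c+3},\ p^{k-1}_{2c+3}.$$
In both steps it then goes right in ring $k-1$ to $p^{k-1}_{2c+4}=p^{k-1}_{2c-6}$, and up to $q_{2c-6}$. This node is in block $c-3$, which is L, so the walk reaches $p_{c-4}$.

**The recursive calls.** Now $p_c$ is L and block $c$ is D. During $\mathrm{Call}(k-1,2c)$ the walk begins $p_c,q_{2c},p^{k-1}_{2c}$. The last step of that call switches $q_{2c}$ to L, and by induction the lower rings are ready for the second call. During $\mathrm{Call}(k-1,2c+1)$ the walk begins $p_c,q_{2c},q_{2c+1},p^{k-1}_{2c+1}$, and the last step switches $q_{2c+1}$ to L.

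By induction, in both calls the walk returns to ring $k$ at a node $q_j$ with $2c-6\le j\le2c-1$. This node is in block $c-3$, $c-2$ or $c-1$. From the last two of these blocks, the pointers lead left to $p_{c-3}$, which is U.

Block $c-3$ lies between $p_{c-4}$ and $p_{c-3}$, which are both U. Step 1 of the first recursive call returns at $q_{2c-6}$ and switches it to R. Step 1 of the second returns at $q_{2c-5}$ and switches it to R. Read from left to right, the block thus passes through the states LL, LR and RR. In each state, both nodes lead to $p_{c-4}$ or $p_{c-3}$. The recursive calls make no other switches in ring $k$.

**Steps 6 and 7.** The nodes $p_c,p_{c-1},p_{c-2}$ and, if $k\geq1$, the blocks $c,c-1,c-2$ are all L. In step 6 the walk goes left through $p_{c-2}$ to $p_{c-3}$. In step 7 it exits at $p_{c-2}$.

This proves (a) and (b). Altogether, $p_{c-6}$ has become R, $p_{c-2}$ has become U, and $p_c$ has become L. Block $c-3$ has become R, block $c$ has become L, and block $c+1$ has become D. Ring $k$ is therefore in position $c+1$, and (c) follows by induction. For $k=0$, the paragraphs on steps 1 to 3 and steps 6 and 7 give the base case. ∎

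## B Proof of Lemma 4

Fix $k$, and write "call $c$" for $\mathrm{Call}(k,c)$. The switches in ring $k$ are as follows, and they repeat every ten calls.

- The node $p_i$ becomes L in call $i$, U in call $i+2$, and R in call $i+6$.
- The nodes of block $i$ become D in call $i-1$, L in call $i$, and R in call $i+3$. On each occasion $q_{2i}$ switches before $q_{2i+1}$.

The stints on the ring edges therefore start and end in the following calls.

| Edge | Leftward stint | Rightward stint |
|---|---|---|
| $q_{2i}\,p_i$ | $i$ to $i+2$ | $i+3$ to $i+9$ |
| $q_{2i+1}\,q_{2i}$ | $i$ to $i+3$ | $i+3$ to $i+9$ |
| $p_{i-1}\,q_{2i+1}$ | $i$ to $i+3$ | $i+5$ to $i+9$ |
| $p_{i-1}\,p_i$ in ring $0$ | $i$ to $i+2$ | $i+5$ to $i+9$ |

In the second row the leftward stint ends before the rightward one starts, because $q_{2i}$ switches first. In every row the next leftward stint starts in call $i+10$. So the stints on ring edges are disjoint and alternate.

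Now let $k<K$, and consider the spoke $q^{k+1}_jp^k_j$. Its upper end becomes D in step 3 or 4 of $\mathrm{Call}(k+1,c')$, where $j\in\{2c'+2,2c'+3\}$. This happens after the end of call $2c'-1$, and $2c'-1\ge j-4$. Hence:

- the downward stint starts after the end of call $j-4$ and ends with the last step of call $j$;
- the upward stint starts in call $j+2$ and ends in call $j+6$.

These stints repeat every twenty calls, which completes the proof of part 1.

For part 2, the nodes $u,w,x$ are distinct, since the routes before and after the switch are simple. A $q$-node has only three neighbours, so we may assume that $v=p^k_j$ with $k<K$, and that the switch occurs in call $j$, $j+2$ or $j+6$. In these three cases, $q^{k+1}_j$ is $x$, $w$ or $u$, respectively. The other two are the ring neighbours of $v$. Thus $y=q^{k+1}_{j-10}=q^{k+1}_{j+10}$. The upward stint on the spoke $vy$ ended in call $j-4$, and the next downward stint starts after the end of call $j+6$. ∎

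## C Proof of Lemma 5

We use the unscaled weights of Section 3.2. By Appendix A, the routes that visit ring $k$ are of two kinds.

- A route within $\mathrm{Call}(k,c)$ first meets ring $k$ at $p_c$, and leaves it upwards at $p_{c-d}$ for some $d\in\{2,\dots,6\}$.
- If $k<K$ and $c$ is even, two probes of weight one immediately precede $\mathrm{Call}(k,c)$. They enter ring $k$ from $q^{k+1}_{c+2}$ and $q^{k+1}_{c+3}$, and both leave it upwards at $p_{c-6}$.

Replacing $c$ by $c+1$ rotates the walks of $\mathrm{Call}(k,c)$ in rings $0,\dots,k$. It adds $2^d$ to the index of each call nested $d\geq1$ levels below, which preserves the parity of that index. So the only weights that change are those of steps 2 and 3 of $\mathrm{Call}(k,c)$ itself, and their sum is always $3$.

It follows that the total weight $W_k$ of $\mathrm{Call}(k,c)$, including its recursive calls, does not depend on $c$. Moreover, there are numbers $x_2,\dots,x_6$, independent of $c$ and with sum $W_k$, such that the weight of this call that exits at $p_{c-d}$ is
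$$x_d\quad(d=2,3,4),\qquad x_5-\pi_k(c)\quad(d=5),\qquad x_6+\pi_k(c)\quad(d=6).$$

**Spokes.** Let $k<K$. The downward stint of $q^{k+1}_jp^k_j$ carries one probe and all of $\mathrm{Call}(k,j)$, so its volume is $W_k+1$. The upward stint carries weight
$$W_k+\pi_k(j+6)-\pi_k(j+5)$$
from the calls $j+2,\dots,j+6$. For odd $j$ this is $W_k+1$, and no probe leaves at $p_j$. For even $j$ it is $W_k-1$, and two probes leave at $p_j$. Thus every stint on the spoke has volume $W_k+1$, whatever the values of the parameters.

In the top ring, the weight starting at $p^K_j$ in $\mathrm{Call}(K,j)$ is $W_K$. Since $\pi_K=0$, each stint of $(p^K_j,o)$ also has volume $W_K$.

**Ring edges.** A *lap* of ring $k$ consists of ten consecutive calls at level $k$, together with the probes immediately preceding them. The weighted routes, restricted to ring $k$, repeat from lap to lap. Each arc of the ring has one stint in each period. All stints of the arc therefore have the same volume, which is the weight that the arc carries in one lap.

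By the calculations above, over one lap each node of the ring receives as much weight from outside the ring as it sends out of it. Here a route that starts in the top ring counts as coming from outside. The net flow on the ring edges over one lap is therefore a circulation on a cycle. Hence the rightward volume minus the leftward volume has the same value $\delta_k$ on every edge of ring $k$. It remains to make $\delta_k$ zero.

Consider the edge between $p_0$ and its left neighbour. Step 1 crosses it rightwards in the four calls with $c\equiv-4,\dots,-1 \pmod{10}$. Step 6 crosses it leftwards in the three calls with $c\equiv0,1,2 \pmod{10}$. So
$$\delta_k=4a_k-3b_k+\gamma_k,$$
where the integer $\gamma_k$ is the contribution of all other steps of the lap. It depends only on the parameters of levels below $k$. With $W_{-1}=0$, the total weight of those steps gives
$$|\gamma_k|\le10(2W_{k-1}+6)+10=20W_{k-1}+70 .$$

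For $k=0,1,\dots,K$ in turn, we set
$$a_k=3(|\gamma_k|+1)-\gamma_k,\qquad b_k=4(|\gamma_k|+1)-\gamma_k .$$
These are positive integers, and they give $\delta_k=0$. Finally,
$$W_k\le2W_{k-1}+6+a_k+b_k\le2W_{k-1}+13+9|\gamma_k|\le182\,W_{k-1}+643 .$$
Thus $W_k=2^{O(K)}$ for every $k\le K$. Each volume in ring $k$ is at most the weight of a lap, which is at most $10W_k+10$. ∎
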